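\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\BB}{{\mathbb{B}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\EE}{{\mathcal{E}}}
\newcommand{\bdy}{{\partial}}
\newcommand{\Shat}{{\widehat{\Sigma}}}

\begin{document}

\title[Finiteness of homogeneously adequate diagrams]{Finiteness of \\ homogeneously adequate diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a link has only finitely many reduced homogeneously adequate diagrams, solving a problem of Ozawa. Their crossing numbers are bounded by a computable function of the crossing number of the link, so one can decide whether a link is homogeneously adequate. We also give knots that are not. The proof traces product disks in the complement of a doubled state surface back to 2--edge loops in the state graph.
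\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every link has infinitely many diagrams, but it may have only a few of a special kind. Reduced alternating diagrams, and more generally adequate diagrams, have minimal crossing number \cite{thi}, so a link has only finitely many. Semi-adequate diagrams need not be minimal. Nevertheless Stoimenow showed, using the Kauffman polynomial, that a link has only finitely many reduced ones \cite[Theorem~1.1]{stoimenow}. For the homogeneous diagrams of Cromwell, Seifert's algorithm gives a surface of minimal genus \cite{cromwell}, so the oriented link determines the Euler characteristic of the Seifert graph.

Ozawa placed all of these in one class, now called homogeneously adequate diagrams, and proved that their state surfaces are essential \cite{ozawa}. He ended with a list of problems \cite[Section~5]{ozawa}. The third is to show that a knot has only finitely many such diagrams without nugatory crossings. The first asks for a knot that has none. To our knowledge both have remained open. The earlier arguments require the state to be the all--$A$, all--$B$, or Seifert state. Nor is it enough to know that state surfaces are essential, since one knot can bound essential surfaces of arbitrarily large genus \cite{lyon}.

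In this paper, we solve the finiteness problem for all knots and links, with a computable bound. Let $D$ be a reduced homogeneously adequate diagram of a link $K$, and let $c(\cdot)$ denote crossing number. Theorem~\ref{thm:main} states that
\[ c(D) \leq 2^{2^{C\,c(K)}} \]
for a universal constant $C$. The main step is Theorem~\ref{thm:euler}, a singly exponential bound on the Euler characteristic of the state graph. It follows that an algorithm can list all of these diagrams of $K$, and so decide whether $K$ is homogeneously adequate (Corollary~\ref{cor:decide}). By a separate and shorter argument, we find infinitely many knots for which the list is empty (Theorem~\ref{thm:cables}). They are cables, so we do not settle whether every \emph{hyperbolic} link is homogeneously adequate.

Our starting point is the idea of Bartholomew, McQuarrie, Purcell, and Weser \cite[Theorem~4.1]{bmpw}, extending work of Futer, Kalfagianni, and Purcell \cite{fkp}, that essential product disks for a homogeneously adequate state must run over 2--edge loops of the state graph. They used it to bound volume from below. We prove a version that accounts for the whole of each product disk, and for annuli as well, and use it to bound genus from above. It gives a winding number for curves on the surface that takes equal values at the two ends of every product disk and essential annulus. When the surface is written as a sum of normal surfaces, this forces each summand that misses the meridians to have Euler characteristic zero. Such summands are the only possible source of unbounded genus.

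Several other ingredients are borrowed. The surface we use is carried by a branched surface that Ozawa mentions in \cite{ozawa}, following Hatcher and Thurston \cite{ht}. The polyhedra are those of Menasco \cite{menasco}, and our analysis of annuli in them follows Lackenby \cite{lackenby:volume}; see also \cite{fkp:hyp}. For winding numbers on surfaces and their behavior under Dehn twists, see Chillingworth \cite{chillingworth} and Humphries and Johnson \cite{hj}. The least weight arguments follow Jaco and Oertel \cite{jo} and Floyd and Oertel \cite{fo}.

\subsection{Organization}

Section~\ref{sec:states} gives definitions, builds the doubled state surface, and cuts its complement into polyhedra. Section~\ref{sec:turning} sets up the winding number. The main technical result, on product disks and annuli, is in Section~\ref{sec:disks}. We use it to bound Euler characteristic in Section~\ref{sec:euler}, and we bound crossing number in Section~\ref{sec:crossings}. Section~\ref{sec:applications} contains the applications.

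\section{States and Surfaces}\label{sec:states}

Diagrams lie on a sphere $S^2\subset S^3$. Each crossing has two smoothings, the $A$--resolution and the $B$--resolution.

\begin{define}\label{def:state}
A \emph{state} $\sigma$ of a diagram $D$ selects one resolution at each crossing. The resolved diagram is a union of \emph{state circles}, and each crossing is recorded by a \emph{segment} joining the two resolved strands. The \emph{state graph} $\GG=\GG_\sigma$ has a vertex for each state circle and an edge for each segment. A \emph{cycle} is an embedded closed path, and a \emph{2--edge loop} is a cycle of length two. A \emph{block} is a maximal connected subgraph with no cut vertex of its own.
\end{define}

\begin{define}\label{def:homadequate}
The state $\sigma$ is \emph{adequate} if each edge of $\GG$ has distinct endpoints. It is \emph{homogeneous} if, in each block, all edges come from the same type of resolution. A diagram with such a state, or a link with such a diagram, is \emph{homogeneously adequate}. A crossing is \emph{nugatory} if some simple closed curve passes through it, between opposite corners, and otherwise misses $D$. A diagram with no nugatory crossing is \emph{reduced}.
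\end{define}

This is Ozawa's definition. In \cite{bmpw, fkp}, all segments in a complementary region of the state circles must have the same type. That condition implies ours, so our bounds hold under either convention.

Until the proof of Theorem~\ref{thm:main}, we fix a connected, reduced diagram $D$ of a link $K$, with at least one crossing, and an adequate, homogeneous state $\sigma$. We do not assume $D$ is prime.

Let $R$ be a complementary region of the state circles. Collapse each disk of $S^2\setminus R$ to a point. The segments in $R$ become the edges of a connected plane graph $\GG_R$. The graph $\GG$ is assembled from the $\GG_R$ by identifying vertices in the pattern of a tree, so each block lies in one $\GG_R$ and is a plane graph. A block with only one edge would give a nugatory crossing. Hence each face of a block is bounded by a cycle.

\begin{define}\label{def:ring}
Let $W, W'$ be distinct faces of a block $\BB$. Let $z_1,\dots,z_r$ be their common vertices, in order around $W$, and suppose $r\geq 3$. Join a point of $W$ to a point of $W'$ by $r$ arcs, one through each $z_i$. These cut the sphere into $r$ closed \emph{lunes}. Write $\BB_i$ for the part of $\BB$ in the lune between $z_i$ and $z_{i+1}$, with indices modulo $r$.

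If $r\geq 4$, a cycle with vertex set $\{z_1,\dots,z_r\}$ is called a \emph{ring}. It is \emph{even} if $r$ is even.
\end{define}

Every edge of $\BB$, and every face other than $W$ and $W'$, lies in one lune. In particular, an edge joining two vertices of a ring joins consecutive ones.

\subsection{The Doubled Surface}

Let $\rho$ be the reflection of $S^3$ in $S^2$. Choose disjoint $\rho$--invariant spheres, one meeting $S^2$ in each state circle. Around each endpoint of a segment, remove from its sphere a small $\rho$--invariant disk, called a \emph{foot}. Then attach a thin $\rho$--invariant tube around each segment. The result is a closed connected surface $\Shat$, which separates $S^3$ into two sides $V_1$ and $V_2$.

On a tube $S^1\times[0,1]$, the reflection is $(\varphi,s)\mapsto(-\varphi,s)$. Define an involution $\tau$ of $\Shat$ to be $\rho$ off the tubes, and $(\varphi,s)\mapsto(\pm 2\pi s-\varphi,s)$ on each tube, smoothed at the ends. Its fixed set follows the state circles and makes a half twist along each tube. Choosing the signs to match the crossings of $D$, we identify the fixed set with $K$.

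Let $p\colon \Shat\to S=\Shat/\tau$ be the quotient map. The surface $S$ has a disk for each state circle and a half--twisted band for each crossing, so it is an abstract copy of the usual state surface, with $\bdy S=K$. The graph $\GG$ is a spine of $S$. We regard cycles as simple closed curves in $S$; those of even length are two--sided.

Form the exterior $X$ of $K$ by replacing each point of $K$ with its circle of normal directions. Collapsing these meridians gives a map $\bdy X\to K$.

\begin{define}\label{def:doubled}
The \emph{doubled surface} $\Sigma\subset X$ is $\Shat$ cut open along $K$.
\end{define}

The map $p\colon\Sigma\to S$ is a double cover, so $\chi(\Sigma)=2\chi(\GG)$. The surface $\Sigma$ meets each meridian twice. It separates $X$ into $M_1$ and $M_2$, where $M_i$ is $V_i$ with each component of $K$ widened to an annulus in $\bdy X$. In general $\Sigma$ is not the frontier of a neighborhood of the state surface, since the two disks at a state circle lie on opposite sides of $S^2$. This choice is what lets us take the complement apart one block at a time.

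\subsection{Polyhedral Decomposition}

Call a properly embedded disk in $V_i$ \emph{symmetric} if its boundary is $\tau$--invariant and crosses $K$ twice. Cutting along it leaves two \emph{scars} on the boundary. Extend $\tau$ over each scar as a reflection, so that its fixed curve continues across the scar. We can then cut again, along symmetric disks that avoid the scars.

First cut $V_1$ and $V_2$ along all the feet. Each solid tube becomes a ball whose fixed curve is an equator; call such a ball \emph{trivial}. What remains is one manifold for each region $R$, namely the exterior in $S^3$ of the plane graph $\GG_R$. If $\GG_R$ is a single vertex, this is a trivial ball. If $\GG_R$ has a cut vertex $v$, some simple closed curve in $S^2$ meets $\GG_R$ only at $v$ and has edges on both sides. A $\rho$--invariant sphere through this curve meets the exterior of $\GG_R$ in a symmetric disk, which cuts it into the exteriors of the two subgraphs. Continue until no cut vertices remain.

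\begin{define}\label{def:pieces}
Let $\EE$ be the union of the disks along which we have cut. The resulting manifolds are \emph{pieces}. Each is a trivial ball or a \emph{block piece}, the exterior of a block. For a piece $N$, write $K_N\subset\bdy N$ for the fixed set of $\tau$.
\end{define}

Away from the scars, $\bdy N/\tau$ is a subsurface of $S$. Each scar adds a half--disk, which we embed in $S$ just beyond the arc along which $S$ was cut. Thus $p$ extends to a map $\bdy N\to S$ that folds $\bdy N$ along $K_N$ onto a subsurface. For a block piece, this subsurface is a regular neighborhood of the block, up to isotopy.

Let $N$ be the piece of a block $\BB$. The sphere $S^2$ meets $N$ in one disk for each face of $\BB$. These \emph{white faces} cut $N$ into two balls $P_+$ and $P_-$, the \emph{polyhedra}. By homogeneity all tubes of $\BB$ twist the same way. So $K_N$ is an alternating link with Tait graph $\BB$, and after a small isotopy it crosses the boundary of each white face once at each corner. This is Menasco's decomposition \cite{menasco}, and it has the following description.

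\begin{enumerate}
\item[(P1)] The link $K_N$ meets $P_\pm$ in one \emph{strand} for each edge of $\BB$: the overstrand in $P_+$, and the understrand in $P_-$. The strands cut $\bdy N\cap P_\pm$ into disks, the \emph{shaded faces}, one for each vertex of $\BB$. The strand of an edge lies between the shaded faces of its two endpoints.
\item[(P2)] The link $K_N$ cuts the boundary of a white face $W$ into \emph{sides}, one for each edge of $W$. Orient the faces of $\BB$ all clockwise or all counterclockwise, according to the type of $\BB$. Then the side along an edge running from $v$ to $v'$ abuts the shaded face $v$ in $P_+$, and the shaded face $v'$ in $P_-$.
\end{enumerate}

Since faces of $\BB$ are bounded by cycles, a shaded face abuts a given white face along at most one side. Since disks cut them into balls, the pieces and the $V_i$ are handlebodies, and hence irreducible.

The next definition applies to $(V_i,K)$, and in the same words to $(N,K_N)$.

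\begin{define}\label{def:product}
A \emph{product disk} is a properly embedded disk whose boundary crosses $K$ transversely in two points, its \emph{corners}. Its \emph{ends} are the two arcs of its boundary between the corners. The \emph{ends} of a properly embedded annulus disjoint from $K$ are its boundary curves. In either case, a \emph{spanning arc} runs from one end to the other.

Let $Q$ be such a disk or annulus. Let $\Delta$ be a disk meeting $Q$ only in a spanning arc contained in $\bdy\Delta$, with the rest of $\bdy\Delta$ on $\bdy V_i$. If $\bdy\Delta$ crosses $K$ once, surgery along $\Delta$ is a \emph{parabolic compression}. It turns a product disk into two product disks, and an annulus into one. An annulus is \emph{essential} if its ends do not bound disks in $\bdy V_i\setminus K$, and there is no such $\Delta$ disjoint from $K$.
\end{define}

\section{Lemmas on Turning}\label{sec:turning}

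Give $S$ a Riemannian metric. Because $\bdy S\neq\emptyset$, there is a vector field $\xi$ on $S$ whose divergence is the Gauss curvature: take the gradient of a solution of Poisson's equation. We will adjust $\xi$ in Lemma~\ref{lemma:field}.

\begin{define}\label{def:turning}
Let $\gamma$ be an immersed arc or closed curve in $S$, with a unit normal field $\nu$. Its \emph{turning} is
\[ T(\gamma)=\int_\gamma \bigl(\kappa+\langle\xi,\nu\rangle\bigr)\,ds, \]
where the geodesic curvature $\kappa$ is positive when $\gamma$ bends away from $\nu$. The turning of a curve in $\Sigma$, or in the boundary of a piece, is that of its image under $p$.
\end{define}

No orientation of $S$ is involved. Reversing $\nu$ changes the sign of $T$.

\begin{lemma}[Rules for turning]\label{lemma:rules}
The following hold.
\begin{enumerate}
\item\label{item:GB} Let $Y\subset\Sigma$ be a compact subsurface with corners. With outward normals, $2\pi\chi(Y)$ equals $T(\bdy Y)$ plus the sum of the exterior angles.
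\item\label{item:homotopy} Under a regular homotopy, the turning of a closed curve is constant. The change in the turning of an arc depends only on the motion of its endpoints and of the normal and tangent vectors there.
\item\label{item:slide} Suppose an arc stays perpendicular to $\bdy\Sigma$ while one endpoint moves in the direction $\nu$ across an interval $\lambda\subset\bdy\Sigma$. Then its turning decreases by $T(\lambda)$, where $\lambda$ has the outward normal.
\item\label{item:twist} Suppose $\gamma$ meets an annulus $H\subset S$ in a single spanning arc, and the core of $H$ has turning zero. Then Dehn twists in $H$ preserve $T(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item \eqref{item:GB} is the Gauss--Bonnet theorem combined with the divergence theorem. For \eqref{item:homotopy}, lift $\gamma$ to the bundle of orthonormal frames. Then $T$ is the integral of the connection form plus the flux form of $\xi$, and this 1--form is closed by the choice of $\xi$. Item \eqref{item:slide} follows by applying \eqref{item:GB} to the region swept out by the arc. For \eqref{item:twist}, the twisted curve is regularly homotopic to $\gamma$ with a copy of the core inserted, using two quarter turns in opposite directions.
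\end{proof}

\begin{define}\label{def:defect}
Let $Q$ be a product disk, or an annulus disjoint from the link, in some $V_i$ or in a piece. Choose a transverse direction to $Q$. It gives normal fields on the ends $a, a'$ of $Q$. If $Q$ is a disk, arrange that $a'=\tau(a)$ near the corners. The \emph{defect} of $Q$ is
\[ \delta(Q)=T(a)-T(a'). \]
\end{define}

The arcs $p(a)$ and $p(a')$ agree near their endpoints, with the same normals. So by Lemma~\ref{lemma:rules}\eqref{item:homotopy}, the defect is invariant under isotopies of $Q$ that preserve the link. The choices affect only its sign.

\begin{lemma}[Defects add]\label{lemma:add}
After a parabolic compression of $Q$, the defects of the resulting product disks, with the inherited choices, sum to $\delta(Q)$.
\end{lemma}

\begin{proof}
The compression takes place along an arc $\beta$ on the boundary that crosses the link once. Isotope $Q$ so as to shrink $\beta$ toward the link. We may then assume that near $\beta$, the two ends of $Q$ are mirror images under $\tau$. Their normals are mirror images too, since both point toward $\beta$ or both point away from it. The surgery can now be done symmetrically, so it changes $T(a)$ and $T(a')$ by the same amount.
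\end{proof}

\begin{lemma}[Hopf annulus]\label{lemma:hopf}
Let $e,e'$ form a 2--edge loop, with vertices $u,v$. Let $H$ be the annulus made of the disks of $u,v$ and the bands of $e,e'$.
\begin{enumerate}
\item\label{item:strands} The overstrands of $e$ and $e'$ lie on different components of $\bdy H$, as do the understrands.
\item\label{item:swap} Let $Z$ be a cycle containing $e$ but not $e'$. Then $Z$ meets $H$ in a spanning arc, and replacing $e$ by $e'$ changes $Z$ by a power of the Dehn twist in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity, $\bdy H$ has an alternating diagram with two crossings and two components. Each component passes over once and under once, which gives \eqref{item:strands}.

The plane curve $e\cup e'$ has an inside and an outside, and each vertex disk contributes an inner and an outer arc to $\bdy H$. The half twists join the inner arc at $u$ to the outer arc at $v$, and the outer arc at $u$ to the inner arc at $v$. So the two outer arcs lie on different components of $\bdy H$, as do the two inner arcs. The path $Z\setminus e$ stays on one side of $e\cup e'$, so $Z\cap H$ is a spanning arc. Any two spanning arcs with the same endpoints differ by a power of the twist.
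\end{proof}

\begin{lemma}[Choice of field]\label{lemma:field}
The field $\xi$ can be chosen so that every 2--edge loop and every even ring has turning zero.
\end{lemma}

\begin{proof}
Each band has a preferred transverse direction: the left side of its core, in the plane of its block, as the core leaves a vertex disk. Because of the half twist, both vertices give the same direction. For any $t_e\in\RR$, we may add to $\xi$ a divergence free field supported in the band of $e$, flowing from one free side to the other with flux $t_e$ in the preferred direction. A normal field along a cycle changes from left to right, or back, at each band. Hence the turning of an even cycle $e_1,\dots,e_{2k}$ changes by
\[ \pm\,(t_{e_1}-t_{e_2}+\dots-t_{e_{2k}}). \]

Let $e_1,\dots,e_k$ be all the edges joining a given pair of vertices. For $j\geq 2$, choose $t_{e_j}$ so that the loop $e_1e_j$ has turning zero. By Lemmas~\ref{lemma:hopf}\eqref{item:swap} and \ref{lemma:rules}\eqref{item:twist}, each loop $e_ie_j$ then has turning zero. Do this for all pairs of vertices. By the same two lemmas, even rings with the same vertex set now have the same turning up to sign.

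Next take an even ring $Z$, with the notation of Definition~\ref{def:ring}. Put $t_e=t$ on the edges of $\BB_1$ incident to $z_1$, and $t_e=0$ elsewhere. This changes $T(Z)$ by $\pm t$, so we can make $T(Z)=0$. It does not affect an even cycle in another block or in a single $\BB_i$, since such a cycle uses either none of these edges or two consecutive ones. In particular, it does not affect 2--edge loops.

A cycle in $\BB$ that lies in no single $\BB_i$ passes through every $z_i$. If it is a ring, then the adjacent vertices $z_i$ and $z_{i+1}$ are consecutive on it for each $i$, so it has the same vertices as $Z$. Thus rings with other vertex sets are unaffected, and we can correct the vertex sets one at a time.
\end{proof}

From now on, $\xi$ is as in Lemma~\ref{lemma:field}.

\section{Product Disks and Annuli}\label{sec:disks}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:defect}
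Every product disk and every essential annulus in $V_1$ or $V_2$ has defect zero.
\end{theorem}

We break the disk or annulus into parts that lie in single polyhedra, and find a 2--edge loop under each nontrivial part. The only annuli that cannot be broken up run around rings.

Let $Q$ be a disk transverse to the link, or an incompressible annulus disjoint from it. Say $Q$ is \emph{taut} with respect to a family of disks if $\bdy Q$ meets their boundaries minimally, up to isotopy preserving the link, and $Q$ meets them only in arcs. By irreducibility, $Q$ can always be made taut. If $Q$ lies in a block piece and is taut with respect to the white faces, then
\begin{equation}\label{eqn:taut}
\text{no arc of $\bdy Q$ in a shaded face joins a white face to itself.}\tag{$*$}
\end{equation}
For such an arc would have both endpoints on one side of the white face, and an innermost one could be pushed across that side.

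\begin{lemma}[No monogons]\label{lemma:monogon}
In a piece or in $V_i$, no properly embedded disk crosses the link exactly once. If a disk misses the link, its boundary bounds a disk on the boundary surface that also misses the link.

Moreover, if $Q\subset V_i$ is taut with respect to $\EE$, then no arc of $Q\cap\EE$ cuts off from $Q$ a disk that misses $K$.
\end{lemma}

\begin{proof}
The first two claims are clear in a trivial ball. In a block piece, let $Q$ be a taut disk crossing $K_N$ at most once. If $Q$ meets a white face, then some outermost subdisk of $Q$ misses $K_N$, contradicting \eqref{eqn:taut}. So $Q$ lies in a polyhedron. If it crossed a strand once, that strand would have the same shaded face on both sides, contradicting adequacy. So $\bdy Q$ lies in a shaded face, which is a disk.

Now suppose the last claim fails, and take an outermost such disk $Q_0$. It lies in a piece $N$, and its boundary consists of an arc in $\Shat\setminus K$ and an arc in a scar. We may assume the second arc crosses $K_N$ at most once. By the previous paragraph it misses $K_N$, and $\bdy Q_0$ bounds a disk in $\bdy N\setminus K_N$. This disk meets no other scar, because each scar meets $K_N$. It therefore gives a bigon between $\bdy Q$ and $\bdy\EE$ in $\Shat\setminus K$, contradicting tautness.

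It follows that a taut disk in $V_i$ crossing $K$ at most once misses $\EE$. So the first two claims for $V_i$ reduce to those for the pieces.
\end{proof}

In particular, $\Sigma$ is incompressible, and so are essential annuli.

\begin{lemma}[Reduction to pieces]\label{lemma:reduction}
Let $Q\subset V_i$ be a product disk or an essential annulus. Then isotopies and parabolic compressions turn $Q$ into product disks disjoint from $\EE$, or $Q$ is isotopic to an essential annulus in a block piece, disjoint from the scars.
\end{lemma}

\begin{proof}
Make $Q$ taut with respect to $\EE$. By Lemma~\ref{lemma:monogon}, all arcs of $Q\cap\EE$ are spanning arcs of $Q$. If there are any, then some outermost arc in a disk of $\EE$ cuts off a disk $\Delta$ containing at most one point of $K$. If $\Delta$ missed $K$, then either $Q$ would be an annulus that is not essential, or surgery along $\Delta$ would give disks crossing $K$ once. So $\Delta$ defines a parabolic compression. The resulting product disks meet $\EE$ in fewer arcs, and we proceed by induction.

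An essential annulus disjoint from $\EE$ is still essential in its piece $N$, because each half of a scar is a collar on an arc of $K_N$, and arcs in $\bdy N\setminus K_N$ can be pushed off these collars. A trivial ball contains no essential annulus.
\end{proof}

The next proposition plays the role of \cite[Theorem~4.1]{bmpw}. The annuli in its second case correspond to Lackenby's cycles of fused units \cite{lackenby:volume}.

\begin{prop}[Loops and rings]\label{prop:loops}
Let $Q$ be a product disk or an essential annulus in a block piece. Then one of the following holds.
\begin{enumerate}
\item\label{item:loops} Isotopies and parabolic compressions turn $Q$ into product disks, each lying in one polyhedron. Each of these has both corners on one strand, or has its corners on the two strands of a 2--edge loop.
\item\label{item:rings} $Q$ is an annulus, and each of its ends is isotopic to a lift of an even ring.
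\end{enumerate}
\end{prop}

\begin{proof}
Make $Q$ taut with respect to the white faces. If it misses them, it is a product disk in one polyhedron. Its ends lie in shaded faces $u$ and $v$, so by (P1) its corners lie on strands of edges joining $u$ to $v$. This gives \eqref{item:loops}.

Otherwise, by \eqref{eqn:taut}, $Q$ meets the white faces in spanning arcs. They cut $Q$ into squares, along with two triangles if $Q$ is a disk. These lie alternately in $P_+$ and $P_-$. Label each by the ordered pair $(u,v)$ of shaded faces in which it meets the two ends of $Q$. By \eqref{eqn:taut}, a square meets two different white faces, and both contain $u$ and $v$. For a triangle, $u$ and $v$ are joined by an edge.

If $u=v$ for one label, then by (P2) this holds for all. By adequacy there are then no triangles, so $Q$ is an annulus. Each of its arcs in a white face has both endpoints on one side, and an outermost such arc shows that $Q$ is not essential. Hence $u\neq v$ throughout. Call an arc of $Q$ in a white face \emph{short} if it joins adjacent sides, and \emph{long} otherwise.

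\underline{Case 1}: All arcs are short. Then an outermost arc in a white face cuts off a disk containing one point of $K_N$. Compress parabolically along it. The remaining arcs are still short spanning arcs, so we may continue until none remain. By the first paragraph, \eqref{item:loops} holds.

\underline{Case 2}: Some arc, in a white face $W$, is long. Let $(u,v)$ and $(u',v')$ be the labels on its two sides, in $P_+$ and $P_-$. By (P2), the vertices $u,u',v,v'$ are distinct and occur in this order around $W$. Now $u$ and $v$ are joined outside $W$, either by an edge or by an arc across a second face. So are $u'$ and $v'$. These two connections must cross. This is possible only if both run across the same face $W'$. Thus there is a square on each side of our arc, and both squares meet $W'$. The pairs $\{u,v\}$ and $\{u',v'\}$ alternate around $W'$ as well, so the arcs of these squares in $W'$ are long.

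Repeating the argument, $Q$ is an annulus whose arcs are all long, and lie alternately in $W$ and $W'$. Travel around $Q$ so as to cross $W$ from $P_+$ to $P_-$, and $W'$ from $P_-$ to $P_+$. All labels are common vertices $z_1,\dots,z_r$ of $W$ and $W'$. By (P2), labels move one step forward along $W$ when we cross $W$, and one step backward along $W'$ when we cross $W'$. The two faces induce opposite cyclic orders on the $z_i$. So the successive labels are $(z_j,z_{j+k})$, for some fixed $k$ with $2\leq k\leq r-2$. In particular $r\geq 4$, and each $z_j$ is adjacent to $z_{j+1}$.

If $r$ were odd, then $P_+$ would contain squares labeled $(z_1,z_{1+k})$ and $(z_2,z_{2+k})$. Their arcs in $W$ would cross, but $Q$ is embedded. So $r$ is even. The sequence of edges followed by either end of $Q$ then has period $r$. Thus each end is homotopic to a multiple of a lift of an even ring. Being a simple closed curve on an orientable surface, it is isotopic to that lift.
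\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
By Lemmas~\ref{lemma:add} and \ref{lemma:reduction} and Proposition~\ref{prop:loops}, there are three cases to check.

If $Q$ is a product disk in a trivial ball, or in a polyhedron with both corners on one strand, then $\bdy Q$ is isotopic to a small $\tau$--invariant circle. So $\delta(Q)=0$.

Suppose $Q$ is a product disk in a polyhedron, with corners on the strands of a 2--edge loop $e,e'$. Slide the corners to the midpoints of the strands. The ends of $Q$ lie in shaded faces, which are disks that $p$ embeds in $S$. So we may take their images to be embedded arcs in the annulus $H$ of Lemma~\ref{lemma:hopf}, with the same endpoints. By Lemma~\ref{lemma:hopf}\eqref{item:strands}, these are spanning arcs, so they differ by a power of the Dehn twist in $H$. The core of $H$ has turning zero, and Lemma~\ref{lemma:rules}\eqref{item:twist} gives $\delta(Q)=0$.

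Finally, if the ends of $Q$ are lifts of even rings, then both have turning zero.
\end{proof}

\section{Bounding Euler Characteristic}\label{sec:euler}

From here on, the constants implied by $O(\cdot)$ are universal and can be computed from the proofs.

\begin{theorem}\label{thm:euler}
Let $D$ be a connected, reduced diagram of a link $K$, with an adequate, homogeneous state $\sigma$. Then $-\chi(\GG_\sigma)\leq 2^{O(c(K))}$.
\end{theorem}

We may assume $\chi(\GG)<0$. The incompressible surface $\Sigma$ cuts $X$ into handlebodies, so $X$ is irreducible. Each component of $\Sigma$ has negative Euler characteristic. Hence $X$ is not a solid torus, and $\bdy X$ is incompressible. Also $\Sigma$ is boundary incompressible, since in an irreducible manifold with torus boundary components, a connected, two--sided, incompressible but boundary compressible surface is an annulus.

We use two standard facts about normal surfaces.

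\begin{enumerate}
\item[(N1)] The exterior $X$ has a simplicial triangulation with $t=O(c(K))$ tetrahedra, whose 1--skeleton contains a meridian on each boundary torus \cite[Section~7]{hlp}. Every normal surface is a sum of connected \emph{fundamental} surfaces, whose normal coordinates are at most $t\,2^{7t+2}$ \cite[Lemma~6.1]{hlp}. Euler characteristic, and the number of intersections with each edge, add under this sum.
\item[(N2)] A surface isotopic to $\Sigma$ and in general position can be isotoped to a normal surface that meets no edge more often. If it meets some face in an arc with both endpoints on one edge, then the normal surface meets some edge less often. See \cite[Section~3.3]{matveev}.
\end{enumerate}

Let $\Gamma$ be the union of the meridians in (N1), and let $\ell$ be the number of components of $K$. Isotope $\Sigma$ to minimize, in lexicographic order, its numbers of intersections with $\Gamma$, with the 1--skeleton of $\bdy X$, and with the whole 1--skeleton. By (N2) we may take it to be normal, and we have $|\Sigma\cap\Gamma|\leq 2\ell$. To keep our notation, we regard this isotopy as moving the triangulation instead of $\Sigma$.

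\begin{prop}\label{prop:summand}
Suppose $\Sigma=F+F'$ as normal surfaces, where $F$ is connected and disjoint from $\Gamma$. Then $\chi(F)=0$.
\end{prop}

Each curve of $\bdy F$ is a meridian or is trivial in $\bdy X$. So $F$ caps off to a closed surface in $S^3$, and is two--sided.

We recall the geometry of the sum \cite{fo, jo}. The normal disk types of $\Sigma$ form a branched surface. Place $F$ and $F'$ in its fibered neighborhood, transverse to the fibers and to each other, with no double curve inside a tetrahedron. Then $\Sigma$ is obtained by cutting and pasting along each component of $F\cap F'$, so as to stay transverse to the fibers. Each such component leaves an \emph{exchange surface} $A$, made of short subintervals of fibers joining the two new sheets. As $F$ is two--sided, $A$ is an annulus or a rectangle. It meets $\Sigma$ in two \emph{trace curves}, and a rectangle also has two \emph{vertical sides} in $\bdy X$. The trace curves cut $\Sigma$ into patches. Let $Y\subset\Sigma$ be the union of the patches that come from $F$. The construction has the following properties.

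\begin{enumerate}
\item[(E1)] Each trace curve has $Y$ on exactly one side. At the two trace curves of $A$, the surface $Y$ lies on opposite sides of $A$.
\item[(E2)] The surface $A$ misses the 1--skeleton and meets the 2--skeleton. Each arc of $A$ in a face joins two different normal arcs of $\Sigma$, because a normal arc meets each fiber at most once.
\end{enumerate}

\begin{lemma}[No folds]\label{lemma:fold}
Let $A$ be an exchange annulus. There is no annulus $A'\subset\Sigma$ with $\bdy A'=\bdy A$ such that $\Sigma'=(\Sigma\setminus A')\cup A$ is isotopic to $\Sigma$.
\end{lemma}

\begin{proof}
Suppose there is. Since $A$ misses the 1--skeleton, minimality implies that $A'$ does too. Let $\alpha$ be an arc of $A$ in a face. It joins two different normal arcs, and these have endpoints on a common edge $e$. So $\alpha$, subarcs $x$ and $y$ of these normal arcs, and an interval of $e$ bound a rectangle in the face. Its interior misses $\Sigma$, since a normal arc there would have both endpoints on $e$.

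The rectangle and $A$ lie in the same $M_i$, and $M_i$ lies on only one side of $\Sigma$. So any other arc of $A$ that meets $x$ or $y$ lies in the rectangle and joins $x$ to $y$. Replacing $\alpha$ by the arc nearest to $e$, we may assume there are none. Since $x$ and $y$ reach $e$, they are not in $A'$. Thus $\Sigma'$ meets the face in the arc $x\cup\alpha\cup y$, which has both endpoints on $e$. By (N2), this contradicts minimality.
\end{proof}

\begin{lemma}[Exchange annuli]\label{lemma:annuli}
Every exchange annulus has defect zero.
\end{lemma}

\begin{proof}
Let $A$ have ends $a$ and $a'$. Since $\Sigma$ is incompressible, either both bound disks in $\Sigma$ or neither does.

Suppose neither does. If $A$ is not essential, surgery along the disk $\Delta$ of Definition~\ref{def:product} gives a disk with boundary in $\Sigma$. That disk is parallel into $\Sigma$, by Lemma~\ref{lemma:monogon} and irreducibility, and hence so is $A$. This contradicts Lemma~\ref{lemma:fold}. So $A$ is essential, and Theorem~\ref{thm:defect} applies.

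Suppose $a$ and $a'$ bound disks $d$ and $d'$ in $\Sigma$. If $d\subset d'$, then replacing $d'$ by the disk $A\cup d$ gives a surface isotopic to $\Sigma$, by irreducibility. This contradicts Lemma~\ref{lemma:fold}, with $A'$ the closure of $d'\setminus d$. The same applies if $d'\subset d$. So the disks are disjoint, and the sphere $d\cup A\cup d'$ bounds a ball. The rest of $\Sigma$ lies outside this ball, since each of its components reaches $\bdy X$. Hence $d$ and $d'$ lie on the same side of $A$. By Lemma~\ref{lemma:rules}\eqref{item:GB}, $T(a)=T(a')=\pm2\pi$.
\end{proof}

\begin{lemma}[Vertical sides]\label{lemma:vertical}
Each vertical side of an exchange rectangle is a spanning arc of an annulus of $\bdy X$ cut along $\bdy\Sigma$.
\end{lemma}

\begin{proof}
Otherwise the side $b$ bounds a bigon with an arc $b'$ of $\bdy\Sigma$. By (E2), $b'$ meets the 1--skeleton and $b$ does not. Isotoping $b'$ across the bigon reduces the intersection of $\Sigma$ with the 1--skeleton of $\bdy X$, and does not increase $|\Sigma\cap\Gamma|$. This contradicts minimality.
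\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:summand}]
Make the trace arcs perpendicular to $\bdy\Sigma$, and give all of $\bdy Y$ its outward normal. If there are $k$ exchange rectangles, then $\chi(Y)=\chi(F)+k$, and $Y$ has $4k$ right angles. By Lemma~\ref{lemma:rules}\eqref{item:GB},
\begin{equation}\label{eqn:GB}
2\pi\chi(F)=T(Y\cap\bdy\Sigma)+\sum_A\bigl(T(a)+T(a')\bigr),
\end{equation}
where $A$ runs over the exchange surfaces, and $a,a'$ are the trace curves of $A$. By (E1), the outward normals at $a$ and $a'$ point to opposite sides of $A$. So the term of an annulus is $\pm\delta(A)$, which is zero by Lemma~\ref{lemma:annuli}.

Orient $K=\bdy S$. Let $\theta$ be the 1--form on $K$ whose integral over a forward interval is the turning of that interval, with the outward normal. Pull $\theta$ back to $\bdy X$. It is closed and vanishes on meridians.

The arcs of $Y\cap\bdy\Sigma$ and the vertical sides together form closed curves $\gamma$, homotopic to the curves of $\bdy F$. By Lemma~\ref{lemma:vertical} and (E1), at each vertical side, one adjacent arc of $Y\cap\bdy\Sigma$ lies behind it and the other lies ahead of it, in the direction of $K$. So we may orient $\gamma$ to run forward along every arc of $Y\cap\bdy\Sigma$. This orients the vertical sides.

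Let $A$ be a rectangle, with vertical sides $b$ and $b'$. We claim that
\begin{equation}\label{eqn:rectangle}
T(a)+T(a')=\int_b\theta+\int_{b'}\theta.
\end{equation}
Isotope $A$ in $M_i$, keeping $a$ and $a'$ perpendicular to $\bdy\Sigma$. At the initial point of $b$, the normal of the trace arc points forward. If this point moves forward across an interval $\lambda$, both sides of \eqref{eqn:rectangle} decrease by $\int_\lambda\theta$, by Lemma~\ref{lemma:rules}\eqref{item:slide}. At the terminal point of $b$ the normal points backward, and a forward motion increases both sides by $\int_\lambda\theta$. The same holds for $b'$. So by Lemma~\ref{lemma:vertical}, we may assume that $b$ and $b'$ lie in fibers of $\bdy X\to K$. Then the right side is zero. Also $A$ becomes a product disk in $V_i$, and the left side is its defect up to sign. Theorem~\ref{thm:defect} proves the claim.

Substituting into \eqref{eqn:GB} gives $2\pi\chi(F)=\int_\gamma\theta$. Each component of $\gamma$ is homotopic to a meridian or to a point, so the integral is zero.
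\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Write $\Sigma$ as a sum of fundamental surfaces. At most $2\ell$ of them, counted with multiplicity, meet $\Gamma$. By (N1), each of these has $|\chi|\leq 2^{O(t)}$. The others have $\chi=0$, by Proposition~\ref{prop:summand}. Since $\ell=O(t)$ and $\chi(\Sigma)=2\chi(\GG)$, the result follows.
\end{proof}

\section{Bounding Crossing Number}\label{sec:crossings}

We can now prove the main result. The diagram need not be connected.

\begin{theorem}\label{thm:main}
There is a computable constant $C$ such that every reduced homogeneously adequate diagram $D$ of a link $K$ satisfies
\[ c(D)\leq 2^{2^{C\,c(K)}}. \]
\end{theorem}

Given Theorem~\ref{thm:euler}, it remains to exclude long chains of vertices of valence two in $\GG$. We show that $V_1$ and $V_2$ have meridian disks meeting $K$ a bounded number of times, and that a long chain would prevent this. In the three lemmas, $D$ is connected and $\chi(\GG)<0$.

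\begin{lemma}[Short meridians]\label{lemma:short}
Each $V_i$ is cut into balls by disjoint disks, each crossing $K$ at most $m$ times, where $\log m=O(t^2+|\chi(\GG)|)$.
\end{lemma}

\begin{proof}
We first find a small triangulation of $M=M_1\sqcup M_2$, by the usual device of collecting parallel regions into an $I$--bundle; compare \cite{lackenby:composite}. The normal surface $\Sigma$ cuts each tetrahedron into cells. All but at most six are \emph{prisms}, lying between parallel normal disks. Let $M_0\subset M$ be the union of the closed cells that are not prisms. It meets each prism in a union of vertical faces and vertical edges. It has $O(t)$ edges, each lying in $O(t)$ cells, so it meets $O(t^2)$ prisms.

Take a regular neighborhood $N_0$ of $M_0$ that meets each prism in a union of fibers. It has a cell structure with $O(t^2)$ cells of bounded complexity. The closure of $M\setminus N_0$ is an $I$--bundle over a compact surface $B$, and each component of $B$ has boundary. This boundary consists of $O(t^2)$ edges, over which the bundle meets $N_0$, and $O(t^2)$ arcs and circles, over which it lies in $\bdy X$. Also
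\[ \chi(B)=\chi(M)+O(t^2)=2\chi(\GG)+O(t^2). \]
So $B$ has a triangulation that keeps the given boundary edges and has $O(t^2+|\chi(\GG)|)$ triangles. Take the prisms over these triangles, add $N_0$, and subdivide. This triangulates $M$ with $t'=O(t^2+|\chi(\GG)|)$ tetrahedra, with the annuli $M\cap\bdy X$ as subcomplexes. Identify $M_i$ with $V_i$ so that $K$ consists of one boundary curve of each annulus. Then $K$ lies in the 1--skeleton.

Jaco and Tollefson proved that a triangulated, compact, irreducible 3--manifold is cut into boundary irreducible manifolds by disjoint normal disks, each a vertex surface \cite[Theorem~6.2]{jt}. For a handlebody, the resulting manifolds are balls. A vertex surface has normal coordinates at most $2^{7t'}$ \cite[Lemma~6.1]{hlp}, so it meets the 1--skeleton at most $2^{O(t')}$ times.
\end{proof}

\begin{lemma}[Meridians of a piece]\label{lemma:piece}
Each block piece $N$ is cut into balls by disjoint disks, each crossing $K_N$ at most $m$ times.
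\end{lemma}

\begin{proof}
Start with the disks of Lemma~\ref{lemma:short}, isotoped to meet $\EE$ only in arcs. If there are any arcs, some outermost one in a disk of $\EE$ cuts off a disk $\Delta$ containing at most one point of $K$. Surgery along $\Delta$ replaces one of our disks by two, and reduces the number of arcs. The complement is still a union of balls: one ball is cut along $\Delta$, and a neighborhood of $\Delta$ is attached to a ball along a disk.

Suppose the new disks cross $K$ in $m_1$ and $m_2$ points. If $\Delta$ misses $K$, then $m_1+m_2\leq m$. Otherwise $m_1+m_2\leq m+2$ and both are positive, hence at least $2$ by Lemma~\ref{lemma:monogon}. In either case $m_1,m_2\leq m$. Eventually the disks miss $\EE$, and those lying in $N$ cut it into balls.
\end{proof}

\begin{lemma}[Long chains]\label{lemma:chain}
If two distinct faces $W,W'$ of a block $\BB$ have $r\geq 5$ common vertices, then $r\leq 4m$.
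\end{lemma}

\begin{proof}
Use the notation of Definition~\ref{def:ring}, numbering the $z_i$ in the direction of $W$ given by (P2). Define a function $h$ from the vertices of $\BB$ to $\RR/r\ZZ$ by $h(z_i)=i$, and $h=i+\frac12$ on the vertices of $\BB_i$ other than $z_i$ and $z_{i+1}$.

The universal cover $\widetilde N$ of the block piece is a tree of polyhedra glued along white faces. Choose in it a line of polyhedra $P_j$, $j\in\ZZ$, as follows. For even $j$, $P_j$ is a copy of $P_+$ and is glued to $P_{j+1}$ along $W$. For odd $j$, it is a copy of $P_-$ and is glued to $P_{j+1}$ along $W'$.

We assign a value $f\in\RR/r\ZZ$ to every shaded face of $\widetilde N$. On the shaded face $v$ of $P_j$, put $f=h(v)-j$. Any other polyhedron is reached by leaving the line at some $P_j$, through a white face other than $W$ and $W'$. That face lies in the lune of some $\BB_i$, and we put $f=i+\frac12-j$ on all shaded faces of the polyhedron.

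Consider how $f$ changes between neighboring shaded faces. Across a strand, it changes by at most $1$. On leaving the line it changes by at most $\frac12$, and off the line it does not change. On passing from $P_j$ to $P_{j+1}$, the vertex moves one step forward along $W$ or one step backward along $W'$. So $h$ increases by $0$, $\frac12$, or $1$, and it increases by $1$ if both vertices are among the $z_i$. Thus $f$ changes by at most $1$, and does not change if both vertices are among the $z_i$.

For a closed curve on $\bdy\widetilde N$ in general position, add up these changes, each taken in $[-1,1]$. The sum lies in $r\ZZ$. Four shaded faces meet at each vertex of the cell structure on $\bdy\widetilde N$, and $r\geq5$, so the sum around a vertex is zero. We obtain a homomorphism $\phi\colon H_1(\bdy\widetilde N)\to r\ZZ$. A curve in $P_0$ parallel to $\bdy W$ has $\phi=\pm r$, so $\phi$ is nonzero.

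Next, consider a path that crosses no strand. Cancel any backtracking, which does not affect the sum of the changes. A shaded face abuts each white face at most once, so the path now follows an embedded path in the tree of polyhedra. It enters the line at most once and leaves it at most once. While it runs along the line, each shaded face it visits, except the first and last, abuts both $W$ and $W'$ and so is one of the $z_i$. Hence only its first and last steps along the line can change $f$. The total change is at most $\frac12+1+1+\frac12=3$ in absolute value. It follows that a closed curve crossing at most $m$ strands has $|\phi|\leq 4m$.

The lifted boundaries of the disks of Lemma~\ref{lemma:piece} cut $\bdy\widetilde N$ into a tree of planar surfaces, so they generate $H_1(\bdy\widetilde N)$. One of them has $\phi\neq0$, and therefore $r\leq 4m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
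First suppose $D$ is connected and has a crossing. No block of $\GG$ is a single edge, so every vertex has valence at least two and $\chi(\GG)\leq 0$. If $\chi(\GG)=0$, then $\GG$ is a cycle and $D$ is a reduced alternating diagram, so $c(D)=c(K)$ \cite{thi}.

If $\chi(\GG)<0$, the vertices of valence at least three cut $\GG$ into at most $3|\chi(\GG)|$ chains of edges. Each chain lies in one block, on the common boundary of two distinct faces. A chain with $k$ edges has at least $k$ vertices, so $k\leq\max\{4,4m\}$ by Lemma~\ref{lemma:chain}. Hence
\[ c(D)\leq 3\,|\chi(\GG)|\,\max\{4,4m\}. \]
Theorem~\ref{thm:euler} and Lemma~\ref{lemma:short} give the required bound.

In general, each connected component of $D$ is a reduced homogeneously adequate diagram of a sublink, whose crossing number is at most $c(K)$. If the component has a crossing, this sublink is not an unlink: either it has a reduced alternating diagram with crossings, or its exterior has incompressible boundary. So there are at most $c(K)$ such components, and we add their bounds.
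\end{proof}

\section{Applications}\label{sec:applications}

Up to isotopy, only finitely many diagrams have a given number of crossings and link components. So Theorem~\ref{thm:main} solves Ozawa's third problem.

\begin{corollary}\label{cor:finite}
Every link has only finitely many reduced homogeneously adequate diagrams. \qed
\end{corollary}

\begin{corollary}\label{cor:decide}
There is an algorithm that takes any diagram of a link $K$ and lists all reduced homogeneously adequate diagrams of $K$. In particular, it is decidable whether $K$ is homogeneously adequate.
\end{corollary}

\begin{proof}
The given diagram bounds $c(K)$. List the reduced diagrams with the right number of components that satisfy the bound of Theorem~\ref{thm:main}. Check all states of each. Keep those that have an adequate, homogeneous state and represent $K$; link equivalence is decidable \cite{cl, matveev}.

It remains to see that the list is nonempty whenever $K$ is homogeneously adequate. In an adequate state, a nugatory crossing gives a block with one edge. Untwist the crossing by rotating one side of the diagram through a half turn. This preserves the types of the other resolutions, and contracts that edge of $\GG$ without changing the other blocks. So we can remove all nugatory crossings and keep an adequate, homogeneous state.
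\end{proof}

Finally we show that the list can be empty, as Ozawa's first problem asks. The parity argument below is modeled on the fact that torus knots with both parameters odd have no nonorientable essential spanning surface \cite[Example~3.11]{or}; see also Dunfield \cite{dunfield}.

\begin{theorem}\label{thm:cables}
Let $a,b,n\geq3$ be odd, with $a$ and $b$ coprime. Let $J$ be the positive $(a,b)$ torus knot, and let $K$ be its $(n,1)$ cable, with winding number $n$. Then $K$ has no homogeneously adequate diagram.
\end{theorem}

\begin{proof}
Suppose it has one, and let $S\subset X$ now denote the embedded state surface. By \cite[Theorem~2.8]{ozawa}, the frontier $\widetilde S$ of a regular neighborhood $N(S)$ is essential. We first show that $S$ is orientable.

A torus $U$ splits $X$ into the exterior $X_J$ of $J$ and a cable space $X_0$. Isotope $U$ to meet $\widetilde S$ minimally. Then we may take $U$ to meet the $I$--bundle $N(S)$ in vertical annuli, and the components of $\widetilde S\cap X_J$ and $\widetilde S\cap X_0$ are essential. The parallel curves $S\cap U$ are homologous to $K$ modulo $2$ in the solid torus bounded by $U$. As $n$ is odd, there is an odd number of them.

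The only connected, two--sided, essential surfaces in $X_J$ are the fiber surface, with one boundary curve of slope $0$, and the cabling annulus, of slope $ab$ \cite{tsau}. A one--sided component of $S\cap X_J$ would have a separating frontier. That frontier would be the annulus, and would bound a neighborhood of a M\"obius band. This is impossible, since the annulus winds $a$ and $b$ times around the solid tori on its two sides. So each component is a fiber or an annulus. By parity one is a fiber, and by slope all of them are.

The Seifert fibers of $X_0$ have slope $1/n$ on $U$. Each component of $S\cap X_0$ meets $U$ in slope $0$, so its frontier is not vertical. An essential surface in a Seifert fibered space is isotopic to a vertical or a horizontal one, so the frontier is horizontal. The fibers of $X_0$ can be oriented coherently, so a connected horizontal surface does not separate. Hence each component of $S\cap X_0$ is two--sided, and so orientable. The surface $S$ is obtained from $S\cap X_0$ by capping off curves with orientable surfaces that each have one boundary curve. Thus $S$ is orientable.

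An orientation of $S$ orients all state circles compatibly with $K$. So the state is the Seifert state, and $K$ is homogeneous in the sense of Cromwell \cite{cromwell}. Hedden showed that the $(n,q)$ cable of a fibered, strongly quasipositive knot is strongly quasipositive when $q>0$ \cite{hedden}, and this applies to $K$. Baader showed that a homogeneous, strongly quasipositive knot is positive \cite{baader}. Lidman and Sivek showed that on a nontrivial positive knot of genus $g$, every integer surgery of slope less than $2g-1$ is irreducible \cite[Theorem~1.6 and Proposition~3.2]{ls}.

However, $K$ has genus $n(a-1)(b-1)/2\geq 4n$, and $n$--surgery on $K$ is the connected sum of a lens space of order $n$ and the result of $1/n$--surgery on $J$. This manifold is reducible, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baader} S.~Baader, \emph{Quasipositivity and homogeneity}, Math. Proc. Cambridge Philos. Soc. \textbf{139} (2005).

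\bibitem{bmpw} P.~Bartholomew, S.~McQuarrie, J.~S. Purcell, and K.~Weser, \emph{Volume and geometry of homogeneously adequate knots}, arXiv:1406.0195.

\bibitem{chillingworth} D.~R.~J. Chillingworth, \emph{Winding numbers on surfaces, I}, Math. Ann. \textbf{196} (1972).

\bibitem{cl} A.~Coward and M.~Lackenby, \emph{An upper bound on Reidemeister moves}, Amer. J. Math. \textbf{136} (2014).

\bibitem{cromwell} P.~R. Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) \textbf{39} (1989).

\bibitem{dunfield} N.~M. Dunfield, \emph{A knot without a nonorientable essential spanning surface}, arXiv:1509.06653.

\bibitem{fo} W.~Floyd and U.~Oertel, \emph{Incompressible surfaces via branched surfaces}, Topology \textbf{23} (1984).

\bibitem{fkp} D.~Futer, E.~Kalfagianni, and J.~S. Purcell, \emph{Guts of surfaces and the colored Jones polynomial}, Lecture Notes in Mathematics, vol. 2069, Springer, 2013.

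\bibitem{fkp:hyp} D.~Futer, E.~Kalfagianni, and J.~S. Purcell, \emph{Hyperbolic semi-adequate links}, Comm. Anal. Geom. \textbf{23} (2015).

\bibitem{hlp} J.~Hass, J.~C. Lagarias, and N.~Pippenger, \emph{The computational complexity of knot and link problems}, J. ACM \textbf{46} (1999).

\bibitem{ht} A.~Hatcher and W.~Thurston, \emph{Incompressible surfaces in 2-bridge knot complements}, Invent. Math. \textbf{79} (1985).

\bibitem{hedden} M.~Hedden, \emph{Some remarks on cabling, contact structures, and complex curves}, Proceedings of G\"okova Geometry-Topology Conference 2007; arXiv:0804.4327.

\bibitem{hj} S.~P. Humphries and D.~Johnson, \emph{A generalization of winding number functions on surfaces}, Proc. London Math. Soc. (3) \textbf{58} (1989).

\bibitem{jo} W.~Jaco and U.~Oertel, \emph{An algorithm to decide if a 3-manifold is a Haken manifold}, Topology \textbf{23} (1984).

\bibitem{jt} W.~Jaco and J.~L. Tollefson, \emph{Algorithms for the complete decomposition of a closed 3-manifold}, Illinois J. Math. \textbf{39} (1995).

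\bibitem{lackenby:volume} M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. (3) \textbf{88} (2004).

\bibitem{lackenby:composite} M.~Lackenby, \emph{The crossing number of composite knots}, J. Topol. \textbf{2} (2009).

\bibitem{ls} T.~Lidman and S.~Sivek, \emph{Contact structures and reducible surgeries}, Compos. Math. \textbf{152} (2016); arXiv:1410.0303.

\bibitem{lyon} H.~C. Lyon, \emph{Incompressible surfaces in knot spaces}, Trans. Amer. Math. Soc. \textbf{157} (1971).

\bibitem{matveev} S.~Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, second ed., Springer, 2007.

\bibitem{menasco} W.~W. Menasco, \emph{Polyhedra representation of link complements}, Low-dimensional topology, Contemp. Math., vol.~20, Amer. Math. Soc., 1983.

\bibitem{ozawa} M.~Ozawa, \emph{Essential state surfaces for knots and links}, J. Aust. Math. Soc. \textbf{91} (2011); arXiv:math/0609166.

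\bibitem{or} M.~Ozawa and J.~H. Rubinstein, \emph{On the Neuwirth conjecture for knots}, Comm. Anal. Geom. \textbf{20} (2012).

\bibitem{stoimenow} A.~Stoimenow, \emph{On the crossing number of semiadequate links}, Forum Math. \textbf{26} (2014).

\bibitem{thi} M.~B. Thistlethwaite, \emph{On the Kauffman polynomial of an adequate link}, Invent. Math. \textbf{93} (1988).

\bibitem{tsau} C.~M. Tsau, \emph{Incompressible surfaces in the knot manifolds of torus knots}, Topology \textbf{33} (1994).

\end{thebibliography}

\end{document}
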